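\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Lat}{\mathcal{L}}
\newcommand{\wh}{\widehat}
\newcommand{\C}{\mathbb{C}}
\newcommand{\JM}{\mathfrak{M}}
\newcommand{\JN}{\mathfrak{N}}

\begin{document}

\title[Commutativity determines a von Neumann algebra]{Commutativity alone determines a von Neumann algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47B49, 46L10; Secondary 46H05, 17C65, 05C25}
\keywords{Non-linear preservers; commuting graph; von Neumann algebras; Banach algebras; JBW-algebras; operator commutativity.}

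\begin{abstract}
Let $M$ and $N$ be von Neumann algebras without central summands of type $I_1$ or $I_2$, and let $\Phi:M\to N$ be any surjection such that
$$xy=yx\iff \Phi(x)\Phi(y)=\Phi(y)\Phi(x).$$
We assume no additivity, no continuity and no compatibility with the involutions. We prove that $M$ and $N$ are Jordan $^*$-isomorphic, so the commuting graph is a complete Jordan invariant for these algebras. More precisely, there is a unique direct sum $\Theta$ of a ring isomorphism and a ring anti-isomorphism, between the algebras of central quotients, such that $\Phi(x)$ and $\Theta(x)$ have the same commutant whenever $x$ is similar to a normal element.

The method also applies to simple Banach algebras with three orthogonal idempotents, and it shows that the commuting graph of $B(X)$ determines the Banach space $X$ up to conjugation and duality. Finally, we describe all surjections, linear or not, which preserve operator commutativity in both directions between JBW-algebras without summands of type $I_1$ or $I_2$.
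\end{abstract}

\maketitle

\section{Introduction}

Two bounded observables of a quantum system can be measured together exactly when the operators representing them commute. It is natural to ask how much of an operator algebra can be read off from this one relation. A map $\Phi$ between two algebras \emph{preserves commutativity in both directions} if $xy=yx$ is equivalent to $\Phi(x)\Phi(y)=\Phi(y)\Phi(x)$.\smallskip

Additive maps of this kind are well understood. M. Bre\v{s}ar and C.R. Miers \cite{BM} showed that, between von Neumann algebras without central summands of type $I_1$ or $I_2$, every additive bijection preserving commutativity in both directions has the form $x\mapsto cJ(x)+f(x)$, with $c$ central, $J$ a Jordan isomorphism and $f$ centre-valued. G.M. Escolano, A.M. Peralta and A.R. Villena \cite{EPV} obtained the same form for linear preservers of operator commutativity on JBW$^*$-algebras and on JBW-algebras. Recently these three authors and Bre\v{s}ar \cite{BEPV} treated additive surjections onto a large class of semisimple Banach algebras. These results rest on functional identities obtained by linearizing $[\Phi(x^2),\Phi(x)]=0$. They do not tell us whether the commutativity relation, with no linear structure attached, remembers the algebra.\smallskip

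That question is the isomorphism problem for commuting graphs, first studied for finite rings in \cite{AGHM}. The \emph{commuting graph} of an algebra has the non-central elements as vertices, two of them being adjacent when they commute. P. \v{S}emrl \cite{Semrl} studied non-linear commutativity preservers on complex matrices. L. Moln\'ar and \v{S}emrl \cite{MS} described them on the self-adjoint part of $B(H)$, and B. Kuzma \cite{Kuzma} proved that the commuting graph of $B(H)$ determines the dimension of $H$. We know of no published result for algebras of type $II$ or $III$. There are also reconstruction theorems which start from the projection lattice \cite{Dye,BW,Mori20,AK,Mori23} or from the poset of abelian subalgebras \cite{DH,HT}, but in them the projections, or the self-adjoint structure, are part of the data.\smallskip

Our main purpose is to solve the problem for von Neumann algebras, under the hypotheses of Bre\v{s}ar and Miers on the summands. Let $M$ and $N$ have no central summands of type $I_1$ or $I_2$, and let $\Phi:M\to N$ be any surjection preserving commutativity in both directions. Write $\wh M$ for the algebra of central quotients of $M$, which is $M$ itself when $M$ is a factor. In Theorem~\ref{t main} we find a unique direct sum $\Theta:\wh M\to\wh N$ of a ring isomorphism and a ring anti-isomorphism such that
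$$\Phi(x)'=\Theta(x)'$$
for every $x$ which is similar to a normal element or has square zero. It follows that \emph{$M$ and $N$ have isomorphic commuting graphs if, and only if, they are Jordan $^*$-isomorphic} (Corollary~\ref{c invariant}). The displayed identity cannot hold for all $x$, and $\wh M$ cannot be replaced with $M$ (Remark~\ref{r optimal}).\smallskip

The central argument makes no use of the involution, and so it applies to other Banach algebras. Among simple unital Banach algebras, one that contains three non-zero orthogonal idempotents is determined by its commuting graph up to ring isomorphism or anti-isomorphism (Theorem~\ref{t Banach}). This covers the UHF algebras, the irrational rotation algebras, the Cuntz algebras and the Calkin algebra. We also extend Kuzma's theorem to all infinite-dimensional Banach spaces (Corollary~\ref{c BX}).\smallskip

In the Jordan setting of \cite{EPV} we show, by a separate argument, that every surjection between JBW-algebras without summands of type $I_1$ or $I_2$ which preserves operator commutativity in both directions satisfies $\Phi(x)'=J(x)'$ for all $x$, for a unique Jordan isomorphism $J$ (Theorem~\ref{t JBW}). We do not treat non-symmetric maps on general JBW$^*$-algebras, nor C$^*$-algebras without projections.\smallskip

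Let us describe the route. The main obstacle is to recognise the idempotents. In a matrix algebra one can list the minimal commutants. In infinite dimensions no such list is available: there is even an operator $T\in B(H)$ such that every non-scalar operator commuting with $T$ has the same commutant as $T$ \cite{ABKM}. We therefore do not classify commutants. Instead, given an idempotent $e$, we let the invertible elements of the unknown algebra $\Phi(e)''$ act by conjugation, and we pull this action back to the lattice of commutants of $M$. There we can compute that it fixes the commutant generated by each element of $eM(1-e)$. Thus $\Phi(e)''$ normalises a commutative algebra which it does not centralise. A computation in the spirit of the Cartan--Brauer--Hua theorem (cf. \cite[\S 13]{Lam}) then produces a square-zero element, and after it an idempotent. This is done in Section~\ref{s idempotents}. In Section~\ref{s coordinates} we recover sums and products from three orthogonal idempotents, following the idea of von Neumann's coordinatization \cite{vN} and of Dye's theorem \cite{Dye}.

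\subsection{Commutants}

All associative algebras are complex and unital. The letter $Z$ stands for the centre of the algebra under discussion, and $e^\perp=1-e$ for an idempotent $e$. The commutant of a subset $X$ of an algebra $R$ is denoted by $X'$, and it is always taken inside $R$. We write $x'$ for $\{x\}'$. The commutants form a complete lattice $\Lat(R)$, in which meets are intersections and $E\vee F=(E\cup F)''$.\smallskip

By an \emph{isomorphism} $\Lambda:\Lat(R)\to\Lat(S)$ we mean an order isomorphism with $\Lambda(E')=\Lambda(E)'$ for all $E$. If a surjection $\Phi:R\to S$ preserves commutativity in both directions, then $\Phi(X')=\Phi(X)'$ and $\Phi^{-1}(\Phi(X'))=X'$ for all $X\subseteq R$. Hence $\Lambda(E)=\Phi(E)$ defines an isomorphism, and
$$\Lambda(x'')=\Phi(x)''\qquad(x\in R).$$
An isomorphism of commuting graphs induces an isomorphism $\Lambda$ in the same way. Our proofs use only $\Lambda$.

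\subsection{Admissible algebras}

In order to treat von Neumann algebras and prime Banach algebras together, we isolate four properties. An algebra $R$ is called \emph{admissible} if the following hold.

\begin{enumerate}[(A1)]
\item The centre $Z$ is von Neumann regular, and its idempotents form a complete Boolean algebra. For each partition of unity $(z_t)$ in this Boolean algebra and each family $(x_t)$ in $R$, there is a unique $x\in R$ with $z_tx=z_tx_t$ for all $t$.
\end{enumerate}

We say that $x$ is obtained by \emph{mixing} the $x_t$. By (A1), each $x\in R$ has a \emph{central support} $c(x)$, the least central idempotent $z$ with $zx=x$. For $\gamma\in Z$ we have $\gamma Z=c(\gamma)Z$, and $Z$ has no non-zero nilpotent elements. The remaining conditions are these.

\begin{enumerate}[(A1)]\setcounter{enumi}{1}
\item If $xRy=0$, then $c(x)c(y)=0$.
\item If $xay=yax$ for all $a\in R$, then $c(x)y\in Zx$.
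\item For each $x\in R$ there is an invertible $\gamma\in Z$ such that $\gamma x+1$ and $\gamma x-1$ are invertible.
\end{enumerate}

A prime Banach algebra is \emph{centrally closed} if its extended centroid is $\C$. Such an algebra is admissible with $Z=\C$, condition (A3) being a theorem of Martindale \cite{Martindale}. Examples are the prime C$^*$-algebras \cite{Mathieu} and the primitive Banach algebras (cf. \cite[Remark 2.2]{BEPV}). A reader interested only in factors may take $Z=\C$ throughout and ignore all references to mixing.\smallskip

Every commutant in an admissible algebra is a subalgebra which contains $Z$ and is closed under inverses and mixing. Given $E\in\Lat(R)$ and a central idempotent $z$, we define the \emph{cut}
$$E[z]=Z+zE.$$
Since $R[z]=(z^\perp R)'$ and $E[z]=E\cap R[z]$, cuts are commutants. We also write $R^z=zR\oplus(z^\perp R)^{op}$. This algebra is admissible and has the same commutants as $R$. A map $R\to S$ is a \emph{direct sum of a ring isomorphism and a ring anti-isomorphism} if it is a ring isomorphism onto $S^z$ for some $z$.\smallskip

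An idempotent $e$ is \emph{proper} if $c(e)=c(e^\perp)=1$. A \emph{frame} is a triple $(e_1,e_2,e_3)$ of pairwise orthogonal idempotents with sum $1$ and $c(e_i)=1$. We then put $R_{ij}=e_iRe_j$. By (A2) and mixing, each $R_{ij}$ contains an element with central support $1$. By (A2) we also have the cancellation rule
\begin{equation}\label{eq cancel}
x\in Re_i \hbox{ and } xR_{ij}=0\ \Longrightarrow\ x=0.
\end{equation}

\subsection{Central quotients of a von Neumann algebra}

Let $M$ be a von Neumann algebra. We write $\wh M$ for the algebra of fractions $\gamma^{-1}x$, where $x\in M$ and $\gamma$ is a central element of $M$ with support $1$. Using the spectral projections of $|\gamma|$, we see that for each $y\in\wh M$ there is a partition of unity $(z_t)$, consisting of central projections, with $z_ty\in M$ for all $t$.

\begin{lemma}\label{l Mhat}
The algebra $\wh M$ is admissible, its central idempotents are the central projections of $M$, and $E\mapsto E\cap M$ is an isomorphism from $\Lat(\wh M)$ onto $\Lat(M)$.
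\end{lemma}

\begin{proof}
The last assertion holds because multiplying an element by an invertible central element does not change its commutant. If $\delta\in M$ is central, then $\delta+c(\delta)^\perp$ is invertible in $\wh M$, so $\delta$ and $c(\delta)$ generate the same ideal. This gives the regularity of the centre and identifies its idempotents. To mix elements $\gamma_t^{-1}x_t$, arrange that $\|\gamma_t\|,\|x_t\|\le 1$ and take $(\sum z_t\gamma_t)^{-1}\sum z_tx_t$. Thus (A1) holds. Condition (A2) is standard, and (A4) follows by choosing $\gamma$ with $\gamma x\in M$ and $\|\gamma x\|<1$.

For (A3) we may assume that $x,y\in M$. Let $p=p_k$ be the spectral projection of $|x|$ for $(1/k,\infty)$, and choose $b\in pM$ with $bx=p$. Put $w=byp\in pMp$. From $x(pa)y=y(pa)x$ we get $pay=wax$ for all $a\in M$. For $t\in pMp$ this gives $twax=tay=wtax$, so $(tw-wt)Mx=0$. As $c(p)\le c(x)$, the element $w$ is central in $pMp$, that is, $w=\lambda_kp$ with $\lambda_k$ central in $M$. Now $pM(y-\lambda_kx)=0$, so $c(p_k)y=\lambda_kc(p_k)x$. Since $c(p_k)$ increases to $c(x)$, mixing the $\lambda_k$ gives $c(x)y=\lambda x$.
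\end{proof}

\section{Commutants of idempotents and square-zero elements}

In this section $R$ is an admissible algebra. We compute the few commutants that will be needed, and we show that the central idempotents can be recovered from $\Lat(R)$.

\begin{lemma}\label{l pRq}
Suppose that $y$ commutes with every element of $pRq$, where $p,q\in R$, and let $z=c(p)c(q)$. Then $zyp=\lambda p$ and $zqy=\lambda q$ for some $\lambda\in zZ$.
\end{lemma}

\begin{proof}
For $a,b\in R$ we have $pa(qy)bq=ypaqbq=paqb(qy)$. By (A2), $c(p)(qy)bq=c(p)qb(qy)$ for all $b$. By (A3), $zqy=\lambda q$ with $\lambda\in zZ$. Then $(zyp-\lambda p)Rq=0$, and (A2) gives $zyp=\lambda p$.
\end{proof}

For a proper idempotent $e$ we set
$$W(e)=Z+eRe^\perp.$$
Let us note that $(Z+U)\cap(Z+V)=Z+(U\cap V)$ whenever $U$ and $V$ consist of square-zero elements. Indeed, if two square-zero elements differ by a central element, then they commute and that central element is nilpotent.

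\begin{lemma}\label{l commutants}
The following statements hold.
\begin{enumerate}[\rm(i)]
\item If $e_1,\dots,e_k$ are orthogonal idempotents with sum $1$, then $\{e_1,\dots,e_k\}''=\sum_i Ze_i$.
\item If $n^2=0$, then $n''=Z+Zn$.
\item If $x$ is an idempotent or has square zero, every commutant contained in $x''$ is a cut of $x''$.
\item If $e$ is proper, then $W(e)'=W(e)$ and $W(e)\cap e'=W(e)\cap W(e^\perp)=Z$. The proper idempotents $f$ with $W(f)=W(e)$ are the elements of $e+eRe^\perp$.
\item If $e$ is proper and $w\in eRe^\perp$, then $W(e)\cap\{e,w\}''=w''$. If moreover $wt=0$ for some $t\in e^\perp Re^\perp$ with $c(t)=1$, then $\{e,w\}''=Z+Ze+Zw$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) An element $y$ of the bicommutant commutes with $e_iRe_i$, so $ye_i\in Ze_i$ by Lemma~\ref{l pRq}.\smallskip

(ii) Let $y\in n''$. Since $y$ commutes with $nRn$, we have $yn=ny=\lambda n$, and after subtracting $\lambda$ we may assume that $yn=ny=0$. Every $na+an$ commutes with $n$, hence with $y$. This gives $yan=nay$, so $c(n)y\in Zn$ by (A3). Finally $c(n)^\perp y$ is central, because $c(n)^\perp R\subseteq n'$.\smallskip

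(iii) A commutant $E\subseteq Z+Zx$ equals $Z+\mathfrak{a}x$, where $\mathfrak{a}=\{\gamma\in Z:\gamma x\in E\}$. This ideal of $Z$ is closed under mixing, so it is generated by an idempotent.\smallskip

(iv) If $y$ commutes with $eRe^\perp$, then $ye=\lambda e$ and $e^\perp y=\lambda e^\perp$, that is, $y-\lambda\in eRe^\perp$. Since $W(e)$ is commutative, $W(e)'=W(e)$. The two intersections are immediate. For $w\in eRe^\perp$ we have $e+w=(1-w)e(1+w)$, and conjugation by $1+w\in W(e)$ fixes $W(e)$, so $W(e+w)=W(e)$. Conversely, if $W(f)=W(e)$, then $fRf^\perp=eRe^\perp$. Thus $f^\perp eRe^\perp=0$ and $eRe^\perp f=0$. By (A2), $fe=e$ and $e^\perp f=0$, which means that $f-e\in eRe^\perp$.\smallskip

(v) Let $y\in\{e,w\}''$, and write $y_{11}=eye$, $y_{12}=eye^\perp$, and so on. For $a\in e^\perp Re$, the element $wa+aw$ commutes with $e$ and $w$, hence with $y$. Comparing components, we see that $y_{11}$ commutes with $wRe$, that $y_{22}$ commutes with $e^\perp Rw$, and that $y_{12}aw=way_{12}$ for all $a\in R$. By Lemma~\ref{l pRq} and (A3),
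$$c(w)y_{11}\in Ze,\qquad c(w)y_{22}\in Ze^\perp,\qquad c(w)y_{12}\in Zw.$$
Also $c(w)^\perp y\in e''$, because $c(w)^\perp e'\subseteq\{e,w\}'$. Therefore $y\in Z+Ze+Zw+e^\perp Re$, and the first claim follows. If $wt=0$, then $tRe^\perp\subseteq\{e,w\}'$. By Lemma~\ref{l pRq}, $e^\perp y\in Ze^\perp$, so $y_{21}=0$.
\end{proof}

By (i), if $e$ is proper, the idempotents $f$ with $f''=e''$ are the elements $ze+z^\perp e^\perp$, where $z$ is a central idempotent.\smallskip

Let $S$ be another admissible algebra. We call an isomorphism $\Lambda:\Lat(R)\to\Lat(S)$ \emph{local} if there is an isomorphism $z\mapsto\tilde z$ between the Boolean algebras of central idempotents such that $\Lambda(R[z])=S[\tilde z]$. In that case $\Lambda(E[z])=\Lambda(E)[\tilde z]$ for all $E$. If $R$ and $S$ are prime, every isomorphism is trivially local.

\begin{lemma}\label{l local}
If both $R$ and $S$ contain a frame, every isomorphism $\Lambda:\Lat(R)\to\Lat(S)$ is local.
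\end{lemma}

\begin{proof}
As $R$ contains a frame, $zR$ is not commutative for $z\ne0$, so $z\mapsto R[z]$ is an order embedding. It is therefore enough to characterise the commutants $C=R[z]$ inside $\Lat(R)$. We have $R[z]'=R[z^\perp]$, so each of them satisfies
\begin{equation}\label{eq decomposing}
C\cap C'=Z,\qquad E=(E\cap C)\vee(E\cap C')\quad\hbox{for all }E\in\Lat(R).
\end{equation}

Suppose conversely that $C$ satisfies \eqref{eq decomposing}. Apply it to $E=p''$, where $p$ is a proper idempotent. By Lemma~\ref{l commutants}(iii) there is a central idempotent $z_p$ with $z_pp\in C$ and $z_p^\perp p\in C'$. Fix a proper idempotent $e$ and put $z=z_e$. Let $w\in eRe^\perp\cup e^\perp Re$ and $p=e+w$. Since $ze$ commutes with $z_p^\perp p$, we have $zz_p^\perp w=0$. Hence $zw=zz_p(p-e)\in C$. In the same way $z^\perp w\in C'$. Every $y\in C'$ thus satisfies $zy\in W(e)\cap W(e^\perp)=Z$. So $C'\subseteq R[z^\perp]$, that is, $R[z]\subseteq C$. Likewise $C\subseteq R[z]$.
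\end{proof}

\section{Recognising idempotents through inner automorphisms}\label{s idempotents}

The next proposition is the key result of the paper. Observe that $S$ is not assumed to contain any non-trivial idempotent.

\begin{proposition}\label{p key}
Let $R$ and $S$ be admissible algebras, and let $\Lambda:\Lat(R)\to\Lat(S)$ be a local isomorphism. If $e\in R$ belongs to a frame, there is a unique proper idempotent $f=\psi(e)$ in $S$ such that
$$\Lambda(e'')=f'',\qquad \Lambda(W(e))=W(f),\qquad \Lambda(W(e^\perp))=W(f^\perp).$$
\end{proposition}

\begin{proof}
Let $(e_1,e_2,e_3)$ be a frame with $e=e_1$. Put $P=\Lambda(e'')$ and $V=\Lambda(W(e))$. Both algebras are commutative, and $V'=V$. The proof is divided into four steps.\smallskip

\noindent\emph{First step: for every invertible $u\in P$ and every $y\in V$,}
\begin{equation}\label{eq normalise}
uyu^{-1}\in y''.
\end{equation}
Define an automorphism $\sigma$ of $\Lat(R)$ by $\sigma(E)=\Lambda^{-1}(u\Lambda(E)u^{-1})$. If $e\in E$, then $u,u^{-1}\in\Lambda(E)$. So $\sigma$ fixes every commutant containing $e$.

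Take $n\in R_{12}$, and take $k\in R_{13}$ with $c(k)=1$. Since $ne_3=0$ and $ke_2=0$, Lemma~\ref{l commutants}(v) gives
$$\sigma(n'')\subseteq\{e,n\}''=Z+Ze+Zn,\qquad \sigma(k'')\subseteq\{e,k\}''=Z+Ze+Zk.$$
The elements $n$ and $k$ commute, so $\sigma(n'')$ and $\sigma(k'')$ commute. Let $\alpha+\beta e+\gamma n\in\sigma(n'')$. Its commutator with an element $\alpha_1+\beta_1e+\gamma_1k$ of $\sigma(k'')$ is $\beta\gamma_1k-\beta_1\gamma n$, and therefore $\beta\gamma_1k=0$. This says that $\beta e$ commutes with $\sigma(k'')$. It also commutes with $\sigma(e'')=e''$, and hence with
$$\sigma(e'')\vee\sigma(k'')=\sigma(\{e,k\}'')=\{e,k\}''.$$
Thus $\beta k=0$, and $\beta=0$. We have shown that $\sigma(n'')\subseteq W(e)$ for all $n\in R_{12}$. By symmetry the same holds for $n\in R_{13}$. As $W(e)$ is the join of these commutants $n''$, we get $\sigma(W(e))\subseteq W(e)$.

Now let $w\in eRe^\perp$. By Lemma~\ref{l commutants}(v),
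$$\sigma(w'')\subseteq W(e)\cap\{e,w\}''=w''.$$
Every commutant $E\subseteq W(e)$ is a join of commutants of this form, so $\sigma(E)\subseteq E$. Taking $E=\Lambda^{-1}(y'')$ gives \eqref{eq normalise}.\smallskip

\noindent\emph{Second step: $P=f''$ for a proper idempotent $f$.} Fix $n\in R_{12}$ with $c(n)=1$, and let $Q=\Lambda(n'')\subseteq V$. Since $\Lambda$ is local, Lemma~\ref{l commutants}(iii) shows that the commutants contained in $P$, or in $Q$, are the cuts of these algebras. For $z\neq0$ the elements $ze$ and $zn$ do not commute, so $P[\tilde z]$ and $Q[\tilde z]$ do not commute. By mixing we find $x\in P$ and $y\in Q$ such that
$$d=xy-yx\quad\hbox{satisfies}\quad c(d)=1.$$
By (A4) we may assume that $x+1$ and $x-1$ are invertible. By \eqref{eq normalise}, the elements
$$r_\pm=(x\pm1)y(x\pm1)^{-1}-y=d(x\pm1)^{-1}$$
lie in $Q$. Therefore so do
$$m=r_--r_+=2d(x^2-1)^{-1}\qquad\hbox{and}\qquad mx=r_-+r_+.$$
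As $Q$ is commutative, $0=mxy-ymx=md$. It follows that
$$m^2=2md(x^2-1)^{-1}=0,\qquad c(m)=1.$$

We have $m''=Q[z]$ for some $z$. Then $z^\perp m$ is central and nilpotent, so $z=1$. By Lemma~\ref{l commutants}(ii), $Q=Z+Zm$. An element of $Q$ which is nilpotent, or is annihilated by $m$, lies in $Zm$. Hence $mx=\beta m$ and $(x+1)m(x+1)^{-1}\in Zm$. Together these give $xm=\alpha m$ for some $\alpha\in Z$. Since $y\in Z+Zm$, the element $d$ is a central multiple of $(\alpha-\beta)m$. As $c(d)=1$, the element $\alpha-\beta$ is invertible. Put $f=(\alpha-\beta)^{-1}(x-\beta)\in P$, so that
$$fm=m,\qquad mf=0.$$

The element $g=f^2-f$ satisfies $gm=mg=0$. Write $g''=P[z]$. Then $zf$ commutes with $m$, which means that $zm=0$, so $z=0$. Thus $g$ is central, and $gm=0$ forces $g=0$. Therefore $f$ is an idempotent. It is proper because $m=fmf^\perp$. Finally $f''$ is a cut of $P$, and $zf$ is not central for any $z\ne0$, so $f''=P$.\smallskip

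\noindent\emph{Third step: $V=W(f)$.} By \eqref{eq normalise}, $V$ is invariant under conjugation by $1+f$. This conjugation acts as $2$ on $fSf^\perp$, as $1$ on $f'$, and as $\frac12$ on $f^\perp Sf$. So $V$ is the sum of its intersections with these three spaces. The middle one is $\Lambda(W(e)\cap e')=Z$.

Let $v\in V\cap f^\perp Sf$. We have $mv=vm$, where $mv\in fSf$ and $vm\in f^\perp Sf^\perp$. So both products vanish, and $(m+v)^2=0$. By \eqref{eq normalise} and Lemma~\ref{l commutants}(ii),
$$2m+\tfrac12v\in Z+Z(m+v).$$
As $c(m)=1$, the coefficient of $m+v$ must be $2$, and then $v=0$. Thus $V\subseteq W(f)$. Taking commutants gives the reverse inclusion.\smallskip

\noindent\emph{Fourth step.} Apply the preceding steps to the opposite algebras of $R$ and $S$. We obtain an idempotent $f_0$ with $f_0''=P$ and $\Lambda(W(e^\perp))=W(f_0^\perp)$. Write $f_0=zf+z^\perp f^\perp$. Then $z^\perp m$ lies in $W(f)\cap W(f_0^\perp)=\Lambda(W(e)\cap W(e^\perp))=Z$, so $z=1$ and $f_0=f$. Uniqueness holds because $W(zf+z^\perp f^\perp)=W(f)$ only for $z=1$.
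\end{proof}

If we replace $S$ with $S^z$, the commutants and $\Lambda$ do not change, while $\psi(e)$ is replaced with
$$\psi_z(e)=z\psi(e)+z^\perp\psi(e)^\perp.$$

\section{Recovering the ring operations from a frame}\label{s coordinates}

Throughout this section $R$ and $S$ are admissible, $\Lambda:\Lat(R)\to\Lat(S)$ is a local isomorphism, and $(e_1,e_2,e_3)$ is a frame in $R$.

\begin{lemma}\label{l frames}
There is a central idempotent $z\in S$ such that the elements $\psi_z(e_i)$ form a frame.
\end{lemma}

\begin{proof}
The idempotents $f_i=\psi(e_i)$ commute. For $i\ne j$, the isomorphism $\Lambda$ maps $W(e_i)\cap W(e_j^\perp)=Z+R_{ij}$ onto
$$W(f_i)\cap W(f_j^\perp)=Z+(f_if_j^\perp)S(f_i^\perp f_j).$$
No cut of $Z+R_{ij}$ by a non-zero idempotent equals $Z$. Hence $c(f_if_j^\perp)=1$ for all $i\neq j$. Similarly, $W(e_1)\cap W(e_2)=Z$ gives $(f_1f_2)S(f_1^\perp f_2^\perp)=0$, so $c(f_1f_2)c(f_1^\perp f_2^\perp)=0$.

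Take $z=c(f_1f_2)^\perp$ and replace $S$ with $S^z$. We then have $f_1f_2=0$, and still $c(f_if_j^\perp)=1$. Put $g=1-f_1-f_2$. Since $e_3\in\{e_1,e_2\}''$, Lemma~\ref{l commutants}(i) gives $f_3=z_1f_1+z_2f_2+z_3g$ with central idempotents $z_i$. From $f_1f_3^\perp=z_1^\perp f_1$ we get $z_1=0$, and likewise $z_2=0$. As $c(f_3)=1$, we conclude that $f_3=g$.
\end{proof}

We attach to the frame the set
$$I=\sum_{i\ne j}\big(R_{ij}+R_{ij}R_{ji}\big),$$
where products of sets denote additive spans. It is an ideal of $R$.

\begin{theorem}\label{t coordinates}
Let $z$ be as in Lemma~\ref{l frames}, put $f_i=\psi_z(e_i)$, and let $\tilde I$ be the ideal of $S^z$ attached to the frame $(f_1,f_2,f_3)$. Then there is a ring isomorphism $\Theta:I\to\tilde I$ which maps $R_{ij}$ onto $f_iS^zf_j$ for $i\neq j$ and satisfies
\begin{equation}\label{eq psi Theta}
\psi_z(e_i+w)=f_i+\Theta(w)\qquad(w\in e_iRe_i^\perp\cup e_i^\perp Re_i).
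\end{equation}
If $I=R$, then $\Theta(e_i)=f_i$ and $\tilde I=S^z$.
\end{theorem}

\begin{proof}
We may assume that $z=1$. We write $S_{ij}=f_iSf_j$, and $i,j,k$ always denote distinct indices.

For $w\in e_iRe_i^\perp$, the idempotent $e_i+w$ is conjugate to $e_i$, so it belongs to a frame, and $W(e_i+w)=W(e_i)$. By Proposition~\ref{p key} and Lemma~\ref{l commutants}(iv),
$$\psi(e_i+w)=f_i+\rho_i(w)\quad\hbox{with }\rho_i(w)\in f_iSf_i^\perp.$$
Using $W(e_i^\perp)$ instead, we get $\psi(e_i+w)=f_i+\kappa_i(w)$ with $\kappa_i(w)\in f_i^\perp Sf_i$, for $w\in e_i^\perp Re_i$. The same argument applies to $\Lambda^{-1}$, so $\rho_i$ and $\kappa_i$ are bijections. They vanish at $0$. An element $w\in e_iRe_i^\perp$ lies in $R_{ij}$ exactly when $e_i+w$ commutes with $e_k$. Hence $\rho_i(R_{ij})=S_{ij}$, and similarly $\kappa_j(R_{ij})=S_{ij}$. For $a\in R_{ij}$ we write $\wh a=\rho_i(a)$.\smallskip

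Let $a\in R_{ij}$, $b\in R_{jk}$ and $s,t\in R_{ik}$. Multiplying out, we find that
\begin{equation}\label{eq relation}
e_i+a+s\ \hbox{ commutes with }\ e_k+b+t\iff s+t+ab=0.
\end{equation}
The same criterion holds in $S$, and $\psi$ preserves commutativity.

Take $b=0$ and $t=-s$ in \eqref{eq relation}. We see that the component of $\rho_i(a+s)$ in $S_{ik}$ is $-\kappa_k(-s)$, whatever $a$ is. Taking $a=0$, and then exchanging $j$ and $k$, we obtain
$$\kappa_k(-s)=-\wh s,\qquad \rho_i(a+s)=\wh a+\wh s.$$
Next take $a=0$ and $s=-t$. The component of $\kappa_k(b+t)$ in $S_{ik}$ does not depend on $b$. Exchanging $i$ and $j$, we get $\kappa_k(b+t)=\kappa_k(b)+\kappa_k(t)$. Finally, $e_i+a+(t+ab)$ commutes with $e_k-b-t$. Applying $\psi$ yields
\begin{equation}\label{eq sum product}
\wh{t+ab}=\wh t+\wh a\,\wh b\qquad(a\in R_{ij},\ b\in R_{jk},\ t\in R_{ik}).
\end{equation}

In particular $\wh{ab}=\wh a\,\wh b$. For $s,t\in R_{ik}$ and $d\in R_{kj}$, formula \eqref{eq sum product} gives
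$$\wh{s+t}\;\wh d=\wh{sd+td}=\wh s\,\wh d+\wh t\,\wh d.$$
By \eqref{eq cancel}, $\wh{s+t}=\wh s+\wh t$. So the maps $a\mapsto\wh a$ are additive bijections, and we define $\Theta(a)=\wh a$ on each $R_{ij}$. Formula \eqref{eq psi Theta} follows from the identities above.\smallskip

It remains to define $\Theta$ on $I\cap R_{ii}$. Let $a\in R_{ij}$, $b\in R_{ji}$ and $s\in R_{il}$ with $l\ne i$. We claim that
\begin{equation}\label{eq triple}
\wh a\,\wh b\,\wh s=\wh{abs}.
\end{equation}
If $l=k$, this follows by using \eqref{eq sum product} twice. If $l=j$, multiply both sides on the right by $\wh d$ with $d\in R_{jk}$, apply the first case to $sd$, and use \eqref{eq cancel}.

Write $x\in I\cap R_{ii}$ as a finite sum $\sum a_rb_r$ of such products, and put $y=\sum\wh{a_r}\,\wh{b_r}\in S_{ii}$. By \eqref{eq triple}, $y\wh s=\wh{xs}$ for all $s\in R_{il}$. By \eqref{eq cancel}, $y$ depends only on $x$, and it vanishes only if $x=0$. We define $\Theta(x)=y$. The identity $\Theta(x)\wh s=\wh{xs}$ shows that $\Theta$ is multiplicative on $I\cap R_{ii}$. For $s\in R_{li}$ and $x=ab$ we also have $\wh s\,\Theta(x)=\Theta(sa)\wh b=\wh{sx}$. So all products of Peirce components are preserved, and $\Theta$ extends additively to a ring isomorphism from $I$ onto $\tilde I$.

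If $I=R$, then $\Theta(e_i)\wh s=\wh s$ for all $s\in R_{il}$. Hence $\Theta(e_i)=f_i$, and the ideal $\tilde I$ contains $1$.
\end{proof}

\section{Applications to preservers of commutativity}

The map $\Theta$ has been built from one frame. To show that it implements $\Lambda$ on all idempotents, we compare different frames.\smallskip

Let $\Lambda$ be a local automorphism of $\Lat(R)$. We call a member $e$ of a frame \emph{fixed} if $\psi(e+w)=e+w$ for all $w\in eRe^\perp\cup e^\perp Re$. In that case
\begin{equation}\label{eq fixed}
\Lambda(e'')=e''\quad\hbox{and}\quad\Lambda(w'')=w''\qquad(w\in eRe^\perp\cup e^\perp Re).
\end{equation}
Indeed, by Lemma~\ref{l commutants}(v), $w''$ is the intersection of $e''\vee(e+w)''$ with $W(e)$ or with $W(e^\perp)$.

\begin{lemma}\label{l fixed}
If one member of a frame is fixed, so are the other two.
\end{lemma}

\begin{proof}
Suppose that $e_3$ is fixed, and apply Theorem~\ref{t coordinates} to the frame $(e_1,e_2,e_3)$. By \eqref{eq psi Theta}, $\Theta(w)=(z-z^\perp)w$ for $w\in e_3Re_3^\perp\cup e_3^\perp Re_3$. Take $a\in R_{31}$, $b\in R_{13}$ and $s\in R_{32}$. Computing the product $\Theta(a)\Theta(b)\Theta(s)$ in $R^z$, we get
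$$(z-z^\perp)abs=\Theta(abs)=zabs-z^\perp sba=zabs.$$
So $z^\perp R_{31}R_{13}R_{32}=0$, and (A2) gives $z=1$.

Thus $f_3=e_3$, and $\Theta$ is the identity on $R_{i3}$ and $R_{3i}$ for $i=1,2$. If $a\in R_{12}\cup R_{21}$, then $\Theta(a)\in e_3^\perp Re_3^\perp$, and $\Theta(a)w=\Theta(aw)=aw$ for all $w\in e_3^\perp Re_3$. By (A2), $\Theta(a)=a$. Moreover, left multiplication by $f_1$ is the identity on $\Theta(R_{13})=R_{13}$ and is zero on $R_{23}$. Hence $f_1=e_1$ by the same argument, and $f_2=e_2$. The conclusion now follows from \eqref{eq psi Theta}.
\end{proof}

We can now prove our main result. Commutants in its statement are taken in $\wh N$.

\begin{theorem}\label{t main}
Let $M$ and $N$ be von Neumann algebras without central summands of type $I_1$ or $I_2$, and let $\Phi:M\to N$ be a surjection preserving commutativity in both directions. Then there is a unique direct sum $\Theta:\wh M\to\wh N$ of a ring isomorphism and a ring anti-isomorphism such that
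$$\Phi(x)'=\Theta(x)'$$
for every $x\in M$ which is similar to a normal element. The same identity holds if $x^2=0$. For arbitrary $x\in M$, the elements $\Phi(x)$ and $\Theta(x)$ commute with the same idempotents and with the same square-zero elements.
\end{theorem}

\begin{proof}
Put $R=\wh M$. The proof is divided into five steps.\smallskip

\noindent\emph{First step: construction of $\Theta$.} The algebra $M$ contains a frame of projections $(e_1,e_2,e_3)$ with $e_i\precsim e_i^\perp$. To see this, split the unit of each summand of type $I_n$, $3\le n<\infty$, into three parts of nearly equal rank, and split the unit of the remaining summand into three equivalent projections. If $v^*v=e_i$ and $vv^*\le e_i^\perp$, then $e_i=\sum_{j\ne i}v^*e_jv\in I$. So $I=R$.

The algebra $N$ also contains a frame. By Lemmas~\ref{l Mhat} and~\ref{l local}, $\Phi$ induces a local isomorphism $\Lat(\wh M)\to\Lat(\wh N)$. Theorem~\ref{t coordinates} gives a ring isomorphism $\Theta$ from $R$ onto $\wh N^z$, for some $z$. Let $\Lambda$ be the automorphism of $\Lat(R)$ obtained by composing the isomorphism induced by $\Phi$ with $\Theta^{-1}$. It is local, and $e_1,e_2,e_3$ are fixed by \eqref{eq psi Theta}. Applying \eqref{eq fixed} to the elements $zn$, where $n\in R_{12}$ has $c(n)=1$, we see that $\tilde z=z$ for every central projection $z$.\smallskip

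\noindent\emph{Second step: if a frame $(p_1,p_2,p_3)$ in $M$ is fixed, then so is $(gp_ig^{-1})_i$ for every invertible $g\in M$.} Let $G$ be the group generated by those invertible elements of $M$ which commute with at least one $p_i$. If $h$ is such a generator, the frames $(gp_ig^{-1})_i$ and $(ghp_i(gh)^{-1})_i$ have a member in common. By Lemma~\ref{l fixed} and induction, the claim holds for $g\in G$. Now $G$ contains the invertible diagonal matrices with respect to the frame, and all elements of $1+p_iMp_j$ with $i\ne j$. By Gaussian elimination it contains a neighbourhood of $1$. The invertible group of $M$ is connected, so it equals $G$.\smallskip

\noindent\emph{Third step: every frame of projections $(p_1,p_2,p_3)$ is fixed.} Two projections $p,q$ with $c(p)c(q)\ne0$ have non-zero unitarily equivalent subprojections. If $pq\ne0$, this follows from the polar decomposition of $p+q-1$. If $pq=0$, we can take any pair of non-zero equivalent subprojections. By exhaustion over the centre, we find a projection $p_0\le p_1$ with $c(p_0)=1$ and a unitary $u$ such that $q=up_0u^*\le e_1$.

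The frame $(q,e_2,1-q-e_2)$ is fixed by Lemma~\ref{l fixed}. So $p_0$ is fixed, by the second step. Lemma~\ref{l fixed}, applied to $(p_0,p_2,1-p_0-p_2)$, shows that $p_2$ is fixed, and then so are $p_1$ and $p_3$.\smallskip

\noindent\emph{Fourth step: $\Lambda(x'')=x''$ for every idempotent and every square-zero element $x\in R$.} A square-zero element of $M$ lies in $eMe^\perp$, where $e$ is its range projection. So it is enough to consider an idempotent $e\in R$ together with an element $w\in eRe^\perp$. The map $\Lambda$ commutes with cuts, and a commutant is determined by its cuts along a partition of unity. It therefore suffices to find, below each non-zero central projection, a non-zero central projection $z$ such that $\Lambda$ fixes $(ze)''$ and $(zw)''$.

Choose $z$ so that $ze\in M$. Then $ze$ is similar in $zM$ to a projection $p$. After shrinking $z$, either $p$ is central, in which case $zw=0$ and there is nothing to prove, or $c(p)=c(z-p)=z$. In the second case $p$ and $z-p$ are not both abelian, because $M$ has no summand of type $I_2$. After shrinking $z$ again, one of them is a sum of two orthogonal projections with central support $z$. We obtain a frame of projections of $zM$ containing $p$ or $z-p$, and we complete it to a frame of $M$ by adding the projections $z^\perp e_i$. By the second and third steps, $ze$ or $ze^\perp$ is the product of $z$ and a fixed idempotent. Now \eqref{eq fixed} applies.\smallskip

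In terms of $\Phi$, the fourth step says that $\Phi$ and $\Theta$ have the same effect on $x''$ when $x$ is an idempotent or has square zero. This proves the last two assertions of the theorem. Let $x=gag^{-1}$ with $a$ normal. By Fuglede's theorem, $x''$ is the join of the commutants $(gpg^{-1})''$, where $p$ runs over the spectral projections of $a$. Since $\Lambda$ preserves joins, $\Lambda(x'')=x''$, that is, $\Phi(x)'=\Theta(x)'$.\smallskip

\noindent\emph{Fifth step: uniqueness.} Let $\Theta_1$ be another such map, and put $\Gamma=\Theta^{-1}\Theta_1$. Then $\Gamma(e)''=e''$ for every idempotent $e\in M$. Hence, for any frame $(p_i)$ in $M$, we have $\Gamma(p_i)=z_ip_i+z_i^\perp p_i^\perp$ with central projections $z_i$. These three idempotents are orthogonal, whereas $p_1^\perp=p_2+p_3$ is nowhere orthogonal to $p_2$ or to $p_2^\perp$. So $z_1=1$, and in the same way $z_2=z_3=1$.

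Thus $\Gamma$ fixes $e_i$ and $e_i+w$ for all $w\in e_iMe_j$, $i\ne j$, and so it fixes every such $w$. On the summand where $\Gamma$ reverses products we get $ab=ba=0$ for $a\in e_1Me_2$ and $b\in e_2Me_3$, so this summand is zero. The spaces $e_iMe_j$ with $i\neq j$ generate $M$ as a ring. Therefore $\Gamma$ is the identity on $M$, and hence on $\wh M$.
\end{proof}

To pass from ring isomorphisms to Jordan $^*$-isomorphisms we use a theorem which combines work of M. Mori \cite{Mori20,Mori23} and of Sh. Ayupov and K. Kudaybergenov \cite{AK}: \emph{if two von Neumann algebras without finite type $I$ summands have order isomorphic projection lattices, then they are real $^*$-isomorphic}. In particular they are Jordan $^*$-isomorphic.

\begin{corollary}\label{c invariant}
Two von Neumann algebras without central summands of type $I_1$ or $I_2$ have isomorphic commuting graphs if, and only if, they are Jordan $^*$-isomorphic.
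\end{corollary}

\begin{proof}
Jordan $^*$-isomorphisms preserve commutativity in both directions. Conversely, suppose that the graphs of $M$ and $N$ are isomorphic. Since $N^z$ is Jordan $^*$-isomorphic to $N$, we may assume, by the first step of the previous proof, that there is a ring isomorphism $\Theta:\wh M\to\wh N$. It restricts to an isomorphism between the Boolean algebras of central projections.

A central summand is of type $I_n$ exactly when it satisfies the standard polynomial identity of degree $2n$ and none of its non-zero summands satisfies that of degree $2n-2$. So $\Theta$ matches the summands of type $I_n$. These are $^*$-isomorphic, because each is determined by its Boolean algebra of central projections.

Every idempotent of $\wh M$ generates the same right ideal as a unique projection of $M$. Hence $\Theta$ induces an order isomorphism of projection lattices. The theorem quoted above applies to the remaining summands.
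\end{proof}

For factors the conclusion is more explicit. We use three classical facts. A ring isomorphism between infinite-dimensional prime C$^*$-algebras is linear or conjugate-linear \cite{Kaplansky}. Isomorphic C$^*$-algebras are $^*$-isomorphic \cite{Gardner}. An isomorphism between von Neumann algebras is a $^*$-isomorphism followed by conjugation by a positive invertible element \cite[\S 4.1]{Sakai}.

\begin{corollary}\label{c factors}
Let $M$ and $N$ be infinite-dimensional factors, and let $\Phi:M\to N$ be a surjection preserving commutativity in both directions. Then there are a $^*$-isomorphism or $^*$-anti-isomorphism $J:M\to N$ and a positive invertible $h\in N$ such that $\Phi(x)'=hJ(x)'h^{-1}$ for every normal $x\in M$.
\end{corollary}

\begin{proof}
Here $\wh M=M$ and $\wh N=N$. One of the maps $x\mapsto\Theta(x)$ and $x\mapsto\Theta(x^*)$ is a linear isomorphism or anti-isomorphism, so it has the form $hJ(\cdot)h^{-1}$. For normal $x$ we have $x'=(x^*)'$, and the claim follows from Theorem~\ref{t main}.
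\end{proof}

\begin{remark}\label{r optimal}
We now examine the optimality of Theorem~\ref{t main}.\smallskip

$(a)$ Every $\Theta$ occurs. The set of elements of $M$ having the same commutant as $x$ contains $x+Z$, so it has the same cardinality as the corresponding set in $\wh M$. Hence any $\Theta$ as in the theorem yields a bijection $\Phi:M\to N$ with $\Phi(x)'=\Theta(x)'$ for all $x$.\smallskip

$(b)$ The central quotients are needed. For $M=\ell^\infty(\mathbb{N},M_3(\C))$, conjugation by the sequence $(\mathrm{diag}(k,1,1))_k$ is an automorphism of $\wh M$ which does not preserve $M$.\smallskip

$(c)$ The identity $\Phi(x)'=\Theta(x)'$ can fail for other elements, as is known for matrices (cf. \cite{Semrl}). In $M_3(\C)$, with matrix units $e_{ij}$, let $X_t$ be the set of matrices $\alpha(e_{12}+te_{23})+\beta e_{13}+\gamma1$ with $\alpha\neq0$. For $t\neq0$, each element of $X_t$ has commutant $X_t\cup\mathrm{span}\{1,e_{13}\}$. A bijection which exchanges $X_1$ and $X_2$ and fixes everything else preserves commutativity in both directions, and its map $\Theta$ is the identity.\smallskip

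$(d)$ The excluded summands must be excluded. By counting as in $(a)$, the algebras $M_3(\C)$ and $M_3(\C)\oplus\C$ have isomorphic commuting graphs. The graph of $M_2(\C)$ is a disjoint union of complete graphs of equal size, which can be permuted at will. In particular an idempotent can be sent to a nilpotent.
\end{remark}

We turn to Banach algebras, where no involution is available.

\begin{theorem}\label{t Banach}
Let $A$ and $B$ be centrally closed prime Banach algebras with isomorphic commuting graphs. Suppose that $A$ contains three non-zero pairwise orthogonal idempotents. Then some non-zero ideal of $A$ is isomorphic or anti-isomorphic, as a ring, to an ideal of $B$. If $A$ is simple, then $A$ and $B$ are isomorphic or anti-isomorphic as rings.
\end{theorem}

\begin{proof}
After enlarging the third idempotent we have a frame. The induced isomorphism of lattices is local, and Theorem~\ref{t coordinates} applies with $z=0$ or $z=1$. If $A$ is simple, then $I=A$, and hence $\tilde I=B$.
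\end{proof}

The facts quoted before Corollary~\ref{c factors} now give the next result, the finite-dimensional case being clear.

\begin{corollary}
Let $A$ and $B$ be simple unital C$^*$-algebras, and suppose that $A$ contains three non-zero pairwise orthogonal projections. Then $A$ and $B$ have isomorphic commuting graphs if, and only if, they are $^*$-isomorphic or $^*$-anti-isomorphic.
\end{corollary}

\begin{corollary}\label{c BX}
Let $X$ and $Y$ be complex Banach spaces, with $X$ infinite-dimensional. Suppose that $B(X)$ and $B(Y)$ have isomorphic commuting graphs. Then there is a bounded linear or conjugate-linear bijection from $X$ onto $Y$, or else $X$ is reflexive and there is such a bijection from $X^*$ onto $Y$.
\end{corollary}

\begin{proof}
Use a frame in which $e_1$ and $e_2$ have rank one. Then $I$ is the simple ring $F(X)$ of finite rank operators. The ideal $\tilde I$ is a simple ring and contains $F(Y)$, so it equals $F(Y)$. By the isomorphism theorem for primitive rings with non-zero socle \cite[Chapter IV]{Jacobson}, there is a semilinear bijection $T$ from $X$, or from $X^*$, onto $Y$. The preimages under $T$ of the closed hyperplanes of $Y$ are exactly the closed hyperplanes of $X$, or the weak$^*$-closed hyperplanes of $X^*$, respectively. A semilinear bijection between infinite-dimensional complex Banach spaces which carries closed hyperplanes to closed hyperplanes is linear or conjugate-linear, and bicontinuous \cite{FL}. We apply this to $T^{-1}$. In the second case it follows that every closed hyperplane of $X^*$ is weak$^*$-closed, so $X$ is reflexive.
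\end{proof}

\section{Preservers of operator commutativity on JBW-algebras}

A JBW-algebra has no nilpotent elements, so the preceding method does not apply. Its commutants, however, are generated by projections, and this allows a direct reduction to Dye's theorem.\smallskip

Let $\JM$ be a JBW-algebra with centre $Z$ and without central summands of type $I_1$ or $I_2$. In this section ``commute'' means ``operator commute'', commutants are defined accordingly, and the product of commuting elements is written by juxtaposition. By \cite{vdW}, every commutant is a JBW-subalgebra, and two elements commute exactly when they generate an associative subalgebra. For a projection $p$ we write $c(p)$ for its central cover, and we define the \emph{corner}
$$K_p=Z+U_p\JM.$$
Recall that $p'=U_p\JM\oplus U_{p^\perp}\JM$, that these two summands commute, and that the centre of $U_p\JM$ is $Zp$ \cite[\S\S 2.5, 2.6 and 5.2]{HOS}. It follows that $K_p'=K_{p^\perp}$, and that Lemma~\ref{l commutants}(i) holds for projections. We shall also use that no non-zero central projection is a sum of two abelian projections.\smallskip

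We call two commuting projections $p,q$ \emph{nested} if
$$c(pq)\,c(pq^\perp)\,c(p^\perp q)\,c(p^\perp q^\perp)=0.$$
Equivalently, after replacing $p$ and $q$ with their complements on suitable central summands, which does not change $p''$ or $q''$, we have $pq=0$.

\begin{lemma}\label{l JBW lattice}
\begin{enumerate}[\rm(i)]
\item A commutant $E\subseteq E'$ has the form $r''$, with $r$ a projection, if and only if the lattice of commutants contained in $E$ is distributive.
\item Two commuting projections $p,q$ are nested if and only if $E=p''\vee(E\cap q'')$ for every commutant $E$ with $p''\subseteq E\subseteq p''\vee q''$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $s(r)=c(r)c(r^\perp)$. The commutants inside $r''=Z+Zr$ are the algebras $(zr)''$ with $z\le s(r)$ a central projection, and they form a Boolean algebra.

Conversely, by exhaustion over the centre, choose a projection $r\in E$ with $s(r)\ge s(p)$ for all projections $p\in E$. If $E\ne r''$, then, replacing $r$ with $r^\perp$ if necessary, we find a projection $p\in E$ with $pr\notin Zr$. So $z=c(pr)c(p^\perp r)$ is non-zero, and $z\le s(p)\le c(r^\perp)$. The projections $p_1=zpr$, $p_2=zp^\perp r$ and $p_3=zr^\perp$ have sum $z$, and each has central cover $z$. Then $Z\neq p_1''\subseteq p_2''\vee p_3''$, while $p_1''\cap p_2''=p_1''\cap p_3''=Z$. So the lattice is not distributive.\smallskip

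(ii) If $pq=0$, then $p''\vee q''=Z+Zp+Zq$, and $E=p''+(E\cap q'')$ for every $E$ in question. Suppose now that the product $z$ of the four central covers is non-zero. Take $E=\{p,zpq\}''=Z+Zp+Zzpq$. If $\alpha+\beta q\in E$, then $(\alpha+\beta q)p^\perp\in Zp^\perp$, which forces $\beta z=0$. Hence $z(p''\vee(E\cap q''))\subseteq Z+Zp$, and this space does not contain $zpq$.
\end{proof}

\begin{lemma}\label{l corners}
A commutant $C$ is a corner if, and only if, $C\cap C'=r''$ for some projection $r$, and all projections $p\in C$ and $q\in C'$ are nested.
\end{lemma}

\begin{proof}
If $C=K_e$, then $C\cap C'=e''$. After taking complements on central summands, we have $p\le e$ and $q\le e^\perp$, so $p$ and $q$ are nested.

Assume conversely that the two conditions hold. The algebra $D=C\cap C'=Z+Zr$ is the centre of both $C$ and $C'$. Let $p\in C$ and $q\in C'$ be projections, with central covers $a,b\in D$ relative to $C$ and $C'$. For a central projection $z$, the set $\{x\in C:xzq=0\}$ is a weak$^*$-closed ideal of $C$. So $zpq=0$ is equivalent to $zaq=0$, and in the same way to $zab=0$. Thus
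\begin{equation}\label{eq covers}
c(pq)=c(ab).
\end{equation}

Let $u\in D$ be the projection such that $u^\perp C=u^\perp D$ and $uC$ has no associative summand. By exhaustion, there is a projection $p\le u$ in $C$ such that $p$ and $u-p$ both have central cover $u$ in $C$. Choose $v$ and $q$ in $C'$ in the same way. By \eqref{eq covers}, the fact that $p$ and $q$ are nested gives $uv=0$. The fact that $p$ and $r$ are nested gives $c(ur)c(ur^\perp)=0$. The latter identity means that $c(u)$ splits into two central pieces on which $u$ equals $r$ and $r^\perp$, respectively. Hence $c(u)D\subseteq Z+Zu$, and so $c(u)C\subseteq K_u$. On the other hand $uC'=uD=Zu$, because $u\le v^\perp$. So $U_u\JM$ commutes with $C'$ and lies in $C$. Therefore $c(u)C=c(u)K_u$.

By symmetry $c(v)C'=c(v)K_v$, that is, $c(v)C=c(v)K_{v^\perp}$. On $z=c(u)^\perp c(v)^\perp$ we have $zC=zC'=zD$, and hence $zr'=zD$. Then $zr$ and $zr^\perp$ are abelian, so $z=0$. We conclude that $C=K_e$ for $e=u+c(u)^\perp v^\perp$.
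\end{proof}

We shall apply the version of Dye's theorem due to L.J. Bunce and J.D.M. Wright \cite{BW}: \emph{a bijection between the projection lattices of two JBW-algebras without summands of type $I_2$, which preserves orthogonality in both directions, extends to a Jordan isomorphism}.

\begin{theorem}\label{t JBW}
Let $\JM$ and $\JN$ be JBW-algebras without central summands of type $I_1$ or $I_2$. A surjection $\Phi:\JM\to\JN$ preserves operator commutativity in both directions if, and only if, there is a Jordan isomorphism $J:\JM\to\JN$ such that
$$\Phi(x)'=J(x)'\quad\hbox{for all }x\in\JM.$$
In that case $J$ is unique.
\end{theorem}

\begin{proof}
Suppose first that $J$ exists. Then $\Phi(x)$ commutes with $\Phi(y)$ exactly when $J(x)$ does, and hence exactly when $J(x)$ commutes with $J(y)$. So the condition is sufficient.

For the converse, let $\Lambda$ be the isomorphism of lattices of commutants induced by $\Phi$. By Lemmas~\ref{l JBW lattice} and~\ref{l corners}, $\Lambda$ and $\Lambda^{-1}$ map corners to corners. We need the following observation:
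\begin{equation}\label{eq commuting corners}
\hbox{if $K_e\subseteq K_f'$ and $z=c(ef)$, then $ze=zf$, and this projection is abelian.}
\end{equation}
Indeed, $xf\in Zf$ for every $x\in U_e\JM$, because $x\in K_{f^\perp}$. Taking $x=e$ gives $ef=zf$, and by symmetry $ef=ze$. Then $U_{ze}\JM\subseteq Zze$.

The map $e\mapsto K_e$ is injective. To see this, suppose that $K_e=K_f$ and put $z=c(ef^\perp)$. By \eqref{eq commuting corners}, $ze=zf^\perp$ is abelian. Then $zK_f=zK_e$ is associative, so $zf$ is abelian too, and $z=0$. Thus $e\le f$, and by symmetry $e=f$.

We can therefore define a bijection $\theta$ between the projections by $\Lambda(K_e)=K_{\theta(e)}$. It satisfies $\theta(0)=0$ and $\theta(e^\perp)=\theta(e)^\perp$. It preserves centrality in both directions, since $e$ is central exactly when $K_e\cap K_e'=Z$. For central $z$ we have $K_e\cap K_z=K_{ze}$, and so $\theta(ze)=\theta(z)\theta(e)$.

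Let $e$ and $f$ be orthogonal. Then $K_{\theta(e)}$ and $K_{\theta(f)}$ commute. Write $c(\theta(e)\theta(f))=\theta(z)$ with $z$ central. By \eqref{eq commuting corners}, $\theta(ze)=\theta(zf)$. Hence $ze=zf=0$, and $\theta(e)\theta(f)=\theta(ze)\theta(f)=0$. The same argument applies to $\theta^{-1}$, so $\theta$ extends to a Jordan isomorphism $J$.

For each projection $p$ we have $\Lambda(p'')=\Lambda(K_p\cap K_{p^\perp})=J(p)''$. Every commutant is the join of the algebras $p''$ that it contains. So $\Lambda(E)=J(E)$ for all $E$, and in particular $\Phi(x)''=J(x)''$. Finally, any Jordan isomorphism with this property induces $\Lambda$ on corners. It therefore agrees with $\theta$ on projections, and equals $J$.
\end{proof}

\begin{remark}
Theorem~\ref{t JBW} applies to every bijection between JBW$^*$-algebras without summands of type $I_1$ or $I_2$ which commutes with the involutions and preserves operator commutativity in both directions, by restriction to the self-adjoint parts. If $\Phi$ is linear, then $J^{-1}\Phi$ is an associating linear map, and the description of such maps in \cite[\S 6]{EPV} gives back the form $\Phi(x)=z_0\circ J(x)+\beta(x)$ found there. If $\JN=B(H)_{sa}$ with $H$ separable, then $\Phi(x)\in J(x)''$ is a bounded Borel function of $J(x)$, as in \cite{MS}.
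\end{remark}

\end{document}
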